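# Upwards closed dependencies are first order: a proof by one induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galliani proved that first-order logic with lax team semantics remains first order when one adds constancy atoms and upwards closed first-order dependency atoms. We prove the full theorem, including the case of open formulas, by a single induction that uses only the definition of the semantics. The induction shows that every formula amounts to one first-order condition on individual assignments, together with one unnested test for each occurrence of a dependency atom.

## 1. The theorem

We write $M$ both for a structure and for its nonempty domain. A *team* $X$ is a set of assignments into $M$ with a common domain, which always contains the free variables of the formula being evaluated. We write $s\models\theta$ for ordinary Tarskian satisfaction. For a tuple of variables $\bar y$, a first-order formula $\theta$ and a map $H:X\to\mathcal P(M)$, put

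$$X(\bar y)=\{s(\bar y):s\in X\},\qquad X|\theta=\{s\in X:s\models\theta\},$$

$$X[H/v]=\{s[m/v]:s\in X,\ m\in H(s)\}.$$

When $H$ has the constant value $M$, we write $X[M/v]$.

A $k$-ary *dependency* $\mathbf D$ is an isomorphism-closed class of structures $(M,S)$ with $S\subseteq M^k$. It is *upwards closed* if $(M,S)\in\mathbf D$ and $S\subseteq S'\subseteq M^k$ imply $(M,S')\in\mathbf D$. It is *first order* if it is defined by a first-order sentence $\mathbf D^*(S)$.

For a family $\mathcal D$ of dependencies, the formulas of $\mathrm{FO}(=\!(\cdot),\mathcal D)$ and their lax semantics are as follows.

| $\varphi$ | $M\models_X\varphi$ if and only if |
|---|---|
| first-order literal $\alpha$ | $s\models\alpha$ for all $s\in X$ |
| $=\!(\bar y)$ | $s(\bar y)=s'(\bar y)$ for all $s,s'\in X$ |
| $\mathbf D\bar y$, with $\mathbf D\in\mathcal D$ | $(M,X(\bar y))\in\mathbf D$ |
| $\varphi_1\wedge\varphi_2$ | $M\models_X\varphi_1$ and $M\models_X\varphi_2$ |
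| $\varphi_1\vee\varphi_2$ | $X=X_1\cup X_2$ for some $X_1,X_2$ with $M\models_{X_i}\varphi_i$ for $i=1,2$ |
| $\forall v\,\varphi_1$ | $M\models_{X[M/v]}\varphi_1$ |
| $\exists v\,\varphi_1$ | $M\models_{X[H/v]}\varphi_1$ for some $H$ with nonempty values |

A sentence is true in $M$ if the team $\{\emptyset\}$ satisfies it.

**Theorem** (Galliani [1, Theorems 11 and 21]). *Let $\mathcal D$ be a family of upwards closed first-order dependencies. For every formula $\varphi$ of $\mathrm{FO}(=\!(\cdot),\mathcal D)$ with free variables among $\bar x$, there is a first-order sentence $\varphi^*(R)$, with $R$ a new $|\bar x|$-ary relation symbol, such that for all $M$ and $X$,*

$$M\models_X\varphi\iff (M,X(\bar x))\models\varphi^*(R).$$

*In particular, every sentence of $\mathrm{FO}(=\!(\cdot),\mathcal D)$ is equivalent to a first-order sentence.*

## 2. Previous work and what is new

The only earlier proof of the full theorem that I know is Galliani's. Later papers on the subject, such as [3, 4, 5, 6], quote the result from [1]. In the numbering of the 2013 version, that proof rests on six inductions over formulas:

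1. First-order formulas are flat (Proposition 4).
2. A formula implies its flattening, which is obtained by replacing its dependency atoms by $\top$ (Lemma 13).
3. Satisfaction passes to any larger team that satisfies the flattening (Theorem 14).
4. Every formula without constancy atoms is equivalent to a "clean" formula, in which the use of $\vee$ and $\exists$ is restricted (Proposition 19).
5. Clean formulas translate into first-order logic (Proposition 18).
6. Constancy atoms can be moved to the front of a formula (Lemma 22, whose proof is referred to [2]).

The central difficulty is that upwards closure does not pass from dependency atoms to formulas. Enlarging a witnessing team therefore needs step 3, whose proof merges pairs of splittings and pairs of choice functions.

What is new here is the induction hypothesis, namely the normal form of Section 3. Its non-pointwise part consists of unnested tests, which are upwards closed and first order on inspection. As a result:

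- No preservation theorem is needed, and witnesses are never merged.
- There is no intermediate team language to translate. The symbol $R$ is introduced only in the final formula.
- Constancy is a one-line base case, with no separate reduction.

The proof uses none of the six statements above, and it does not use locality.

Three ingredients are borrowed. The formula $\theta_\varphi$ below is a variant of Väänänen's flattening [7]. Taking the largest available witnesses for $\vee$ and $\exists$ comes from [1, Proposition 19]. Naming the value of a constancy atom comes from [2]. For the special case of nonemptiness conditions, related normal forms appear in the work of Lück [8] and, in the propositional setting, of Anttila and Knudstorp [9].

## 3. The proof

### Tests

Reserve variables $z_1,z_2,\dots$ that occur neither in $\varphi$ nor in $\bar x$. A *test* is a pair $(\mathbf D,\varepsilon)$, where $\mathbf D\in\mathcal D$ has some arity $k$, and $\varepsilon$ is a first-order formula whose free variables are team variables or among $\bar z=z_1\dots z_k$. Put

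$$\varepsilon\langle X\rangle=\{\bar b\in M^k:\ s[\bar b/\bar z]\models\varepsilon\text{ for some }s\in X\}.$$

The team $X$ *passes* the test if $(M,\varepsilon\langle X\rangle)\in\mathbf D$. Since $\varepsilon\langle X\rangle$ grows with $X$ and $\mathbf D$ is upwards closed,

$$\text{if } X \text{ passes a test, then so does every team } Y\supseteq X. \tag{1}$$

If $\theta$ contains no reserved variable and $v$ is not reserved, the definition also gives

$$\varepsilon\langle X|\theta\rangle=(\theta\wedge\varepsilon)\langle X\rangle,\qquad \varepsilon\langle X[M/v]\rangle=(\exists v\,\varepsilon)\langle X\rangle. \tag{2}$$

### The normal form

Give each *occurrence* of a constancy atom its own tuple $\bar c$ of new constant symbols. Define a first-order formula $\theta_\varphi$ and a finite list of tests $T_\varphi$ by the following table, where $\theta_i$ and $T_i$ belong to $\varphi_i$.

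| $\varphi$ | $\theta_\varphi$ | $T_\varphi$ |
|---|---|---|
| literal $\alpha$ | $\alpha$ | empty |
| $=\!(\bar y)$ | $\bar y=\bar c$ | empty |
| $\mathbf D\bar y$ | $\top$ | $(\mathbf D,\ \bar z=\bar y)$ |
| $\varphi_1\wedge\varphi_2$ | $\theta_1\wedge\theta_2$ | the tests of $T_1$ and of $T_2$ |
| $\varphi_1\vee\varphi_2$ | $\theta_1\vee\theta_2$ | $(\mathbf D,\ \theta_i\wedge\varepsilon)$ for $i=1,2$ and $(\mathbf D,\varepsilon)\in T_i$ |
| $\forall v\,\varphi_1$ | $\forall v\,\theta_1$ | $(\mathbf D,\ \exists v\,\varepsilon)$ for $(\mathbf D,\varepsilon)\in T_1$ |
| $\exists v\,\varphi_1$ | $\exists v\,\theta_1$ | $(\mathbf D,\ \exists v(\theta_1\wedge\varepsilon))$ for $(\mathbf D,\varepsilon)\in T_1$ |

Apart from the variables $\bar z$ in the tests, all free variables of these formulas are free in $\varphi$.

Given values for the new constants, say that $X$ *fits* $\varphi$ if every $s\in X$ satisfies $\theta_\varphi$ and $X$ passes every test in $T_\varphi$.

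**Lemma.** *$M\models_X\varphi$ if and only if $X$ fits $\varphi$ for some values of the new constants.*

*Proof.* We use induction on $\varphi$. For a literal, the claim is its semantic rule. The atom $=\!(\bar y)$ holds exactly when some tuple equals $s(\bar y)$ for all $s\in X$; if $X$ is empty, any tuple will do. For $\mathbf D\bar y$, observe that $(\bar z=\bar y)\langle X\rangle=X(\bar y)$.

For compound formulas it suffices to show that, with the values of the constants fixed, fitting obeys the same rule as satisfaction. Indeed, the choice of these values commutes with the choice of a splitting or of $H$. Moreover, values chosen separately for $\varphi_1$ and $\varphi_2$ can be combined, because the two use disjoint sets of new constants.

*Conjunction.* By definition, $X$ fits $\varphi_1\wedge\varphi_2$ if and only if it fits both conjuncts.

*Universal quantifier.* All members of $X$ satisfy $\forall v\,\theta_1$ if and only if all members of $X[M/v]$ satisfy $\theta_1$. By (2), $X$ passes $(\mathbf D,\exists v\,\varepsilon)$ if and only if $X[M/v]$ passes $(\mathbf D,\varepsilon)$. So $X$ fits $\forall v\,\varphi_1$ if and only if $X[M/v]$ fits $\varphi_1$.

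*Disjunction.* Let $Y_i=X|\theta_i$. By (2), $X$ fits $\varphi_1\vee\varphi_2$ if and only if

$$X=Y_1\cup Y_2\ \text{ and each } Y_i \text{ passes the tests in } T_i. \tag{3}$$

If (3) holds, then $Y_1,Y_2$ is a splitting of $X$ in which $Y_i$ fits $\varphi_i$. Conversely, suppose that $X=X_1\cup X_2$ and each $X_i$ fits $\varphi_i$. Then $X_i\subseteq Y_i\subseteq X$, so (3) follows by (1).

*Existential quantifier.* Let $K(s)=\{m\in M:s[m/v]\models\theta_1\}$, so that $X[K/v]=X[M/v]\,|\,\theta_1$. By both parts of (2), $X$ fits $\exists v\,\varphi_1$ if and only if

$$K \text{ has nonempty values and } X[K/v] \text{ passes the tests in } T_1. \tag{4}$$

If (4) holds, then $K$ has nonempty values and $X[K/v]$ fits $\varphi_1$. Conversely, suppose that $H$ has nonempty values and $X[H/v]$ fits $\varphi_1$. Then $\emptyset\ne H(s)\subseteq K(s)$ for all $s\in X$, so (4) follows by (1). ∎

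### Proof of the theorem

When $R$ is interpreted as $X(\bar x)$, the relation $\varepsilon\langle X\rangle$ is defined by the formula $\exists\bar x(R\bar x\wedge\varepsilon)$ in the variables $\bar z$. Write $\mathbf D^*[\rho]$ for the result of replacing each atom $S\bar t$ in $\mathbf D^*(S)$ by $\rho(\bar t/\bar z)$, renaming bound variables to avoid capture. Read the new constants as fresh variables, and let $\bar c$ list all of them. By the Lemma, we may take

$$\varphi^*(R)\ :=\ \exists\bar c\,\Big(\forall\bar x\,(R\bar x\to\theta_\varphi)\ \wedge\bigwedge_{(\mathbf D,\varepsilon)\in T_\varphi}\mathbf D^*\big[\exists\bar x\,(R\bar x\wedge\varepsilon)\big]\Big).$$

For a sentence, take $\bar x$ empty and $X=\{\emptyset\}$, and replace $R\bar x$ by $\top$. ∎

The argument covers arbitrary signatures, finite and infinite structures, empty teams, and formulas that quantify a variable more than once.

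**Example.** Let $\mathrm{All}(y)$ mean $X(y)=M$, and let $\varphi=\forall x\exists y\,(Exy\wedge\mathrm{All}(y))$. Omitting conjuncts $\top$, the table gives $\theta_\varphi=\forall x\exists y\,Exy$ and the single test $(\mathrm{All},\ \exists x\exists y(Exy\wedge z=y))$. Hence $\varphi$ is equivalent to $\forall x\exists y\,Exy\wedge\forall z\exists x\,Exz$.

## 4. Two further consequences

This section is not needed for the theorem. It shows that the Lemma also gives short proofs of the other two principal results of [1].

**Corollary 1** ([1, Corollary 27]). *The theorem remains true if the negations of functional dependence, exclusion, inclusion and conditional independence atoms are added to the logic.*

*Proof.* The first two negations are upwards closed and first order, so they may be put in $\mathcal D$. We also put in $\mathcal D$ the nullary nonemptiness dependency $\mathrm{NE}$. A team passes $(\mathrm{NE},\varepsilon)$ exactly when one of its members satisfies $\varepsilon$.

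The inclusion $\bar y\subseteq\bar w$ fails exactly when some tuple $\bar c$ lies in $X(\bar y)$ but not in $X(\bar w)$. The independence $\bar y\perp_{\bar u}\bar w$ fails exactly when there are $\bar a,\bar b,\bar c$ with $\bar a\bar b\in X(\bar u\bar y)$, $\bar a\bar c\in X(\bar u\bar w)$ and $\bar a\bar b\bar c\notin X(\bar u\bar y\bar w)$. So the Lemma holds for the following two additional base rows, with new constants for each occurrence.

| $\varphi$ | $\theta_\varphi$ | $T_\varphi$ |
|---|---|---|
| $\bar y\not\subseteq\bar w$ | $\neg(\bar w=\bar c)$ | $(\mathrm{NE},\ \bar y=\bar c)$ |
| $\bar y\not\perp_{\bar u}\bar w$ | $\neg(\bar u\bar y\bar w=\bar a\bar b\bar c)$ | $(\mathrm{NE},\ \bar u\bar y=\bar a\bar b)$ and $(\mathrm{NE},\ \bar u\bar w=\bar a\bar c)$ |

The rest of the proof is unchanged. ∎

Call $\mathbf D$ *$\kappa$-bounded* if, whenever $(M,S)\in\mathbf D$, there is $S_0\subseteq S$ with $|S_0|\le\kappa$ and $(M,S_0)\in\mathbf D$. The Lemma did not use first-order definability, so the next result does not assume it.

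**Corollary 2** ([1, Theorem 30 and Corollary 31]). *Let $\mathcal D$ consist of upwards closed dependencies. Suppose that $\varphi\in\mathrm{FO}(=\!(\cdot),\mathcal D)$ has $n$ occurrences of $\mathcal D$-atoms, the $j$-th being $\kappa_j$-bounded. If $M\models_X\varphi$, then $M\models_Y\varphi$ for some $Y\subseteq X$ with $|Y|\le\kappa_1+\dots+\kappa_n$.*

*Proof.* Fix values of the constants for which $X$ fits $\varphi$. The list $T_\varphi$ has one test $(\mathbf D_j,\varepsilon_j)$ for each occurrence. Choose $S_j\subseteq\varepsilon_j\langle X\rangle$ with $|S_j|\le\kappa_j$ and $(M,S_j)\in\mathbf D_j$. For each $j$ and each $\bar b\in S_j$, choose one $s\in X$ with $s[\bar b/\bar z]\models\varepsilon_j$.

The chosen assignments form a team $Y\subseteq X$ of the required size. Its members satisfy $\theta_\varphi$, and it passes every test because $S_j\subseteq\varepsilon_j\langle Y\rangle$. So $Y$ fits $\varphi$, and the Lemma gives $M\models_Y\varphi$. ∎
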